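\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Rp#1{\mathbb{RP}^{#1}}
\def\OO{\mathcal O}
\def\NN{\mathcal N}
\def\TT{\mathcal T}
\def\WW{\mathcal W}
\def\bx{\mathbf x}
\def\bu{\mathbf u}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sign}
\let\ge\geqslant
\let\le\leqslant

\title[Wall-crossing invariance via resultants]{Wall-crossing invariance of sums of Welschinger numbers via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

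\begin{document}
\begin{abstract}
Finashin and Kharlamov proved that a $\Pin^-$-weighted count of real rational curves of given anticanonical degree is the same on all real del Pezzo surfaces with given $K^2\le3$ and non-empty real locus. We give a direct proof that uses no degeneration formula. Among the curves of the ambient threefold, those lying on the surface are cut out by equations whose Jacobian is a Sylvester resultant, and the sign of this resultant determines the weight. The count is therefore locally a sum of Brouwer degrees, even at a wall.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.56\textwidth}
\epigraph{Eliminate the eliminators of elimination theory.}{S.~S.~Abhyankar}

\section{Introduction}

\subsection{Problem formulation}
A smooth real cubic surface contains 3, 7, 15 or 27 real lines, but the hyperbolic ones always outnumber the elliptic ones by three. As explained in \cite{Abundance, OT}, the lines are the zeros of a section of a vector bundle over the Grassmannian, and the type of a line is its index as a zero. Such an argument never has to ask what the lines do when the surface acquires a node.

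S.~Finashin and V.~Kharlamov \cite{FK} extended this invariance to point-constrained rational curves of any degree on del Pezzo surfaces with $K^2\le3$. They had treated degrees 1 and 2 for $K^2=1$ in \cite{TwoKinds, Combined}, and they have since refined the count for conic bundles \cite{Conic}. The proof in \cite{FK} compares the two sides of each wall, divisor class by divisor class. It rests on Brugall\'e's surgery formula \cite[Theorem 2.1]{Br}, which comes from a real version of the symplectic sum formula \cite{BP}. It also needs the symmetry of Welschinger invariants under Picard--Lefschetz reflections, the vanishing of a quadratic function on vanishing cycles, and a surgery argument that carries this function through the wall.

One may ask: {\it Can these ingredients be replaced by the argument that works for lines?} We show that they can.

\subsection{Main result}
Let $X$ be a real del Pezzo surface of degree $d=K^2\le3$. The degree of a curve $A\subset X$ is $-KA$. Fix integers $m,k$ with $0\le k\le m-1$ and $k\equiv m-1 \bmod 2$. A {\it real configuration} $\bx$ consists of $m-1$ distinct points, of which $k$ are real and the others form conjugate pairs. For a generic real configuration $\bx\subset X$, put
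\begin{equation}\label{def}
N_{m,k}(X,\bx)=\sum_A i^{\,q(A_\R)-m^2}(-1)^{c_A}.
\end{equation}
The sum is over the real irreducible rational curves $A$ of degree $m$ through $\bx$. Here $A_\R$ is the loop traced by the real points of the normalization of $A$, and $c_A$ is the number of its self-crossings (after a small perturbation, if they are not transversal). The function $q:H_1(X_\R;\Z/2)\to\Z/4$ is the quadratic function of a {\it basic} $\Pin^-$-structure, recalled in Section \ref{pin}; in \cite{FK} the value $q(A_\R)$ is written $\hat q([A])$. If $d=m=1$, the definition in \cite{FK} requires $X$ to be generic. In that case we assume only that $|-K|$ has no cuspidal member.

\begin{theorem}[{\cite[Theorem 1.2.1]{FK}}]\label{main}
For real del Pezzo surfaces $X$ of degree $d\le3$ with $X_\R\ne\varnothing$, the number $N_{m,k}(X,\bx)$ depends only on $d$, $m$ and $k$.
\end{theorem}

The proof goes as follows. The surface has an equation $F=0$ in a weighted projective 3-space. Among the rational curves $f$ of that space which pass through $\bx$, those lying on $X$ are the solutions of $F\circ f=0$. The Jacobian of this system is the resultant of two binary forms, and its sign is the weight in (\ref{def}) up to a locally constant factor. On a nodal surface the solutions remain isolated and irreducible, so their Brouwer degrees give the count on every nearby surface, on either side of the wall.

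The only fact we use about Welschinger numbers is Welschinger's original theorem on moving the points in one fixed smooth surface (Theorem \ref{W}). Invariance of (\ref{def}) under deformations of $X$ comes out of the proof. So does its independence of the distribution of the real points among the components of $X_\R$, which \cite{FK} takes from \cite{Br}.

\subsection{Plan of the paper}
Section \ref{prelim} recalls the definitions and makes three dimension counts. Section \ref{proof} contains the sign formula, which is the main step, and the proof of Theorem \ref{main}. Section \ref{remarks} comments on the scope of the argument.

\subsection{Credits}
The theorem and the counting scheme are due to Finashin and Kharlamov. The closest precedent for the method is the case of lines \cite{Abundance, OT, Segre}. For lines on a cubic surface the Jacobian is known to be a resultant \cite{Harris, KW, Segre}. Comparing an index with a spin weight by checking that both flip on the same hypersurface is the strategy of \cite[Section 3]{Segre}, which draws on \cite{Spinor}. That the weight in (\ref{def}) is a holonomy is remarked in \cite[Section 1.2]{Conic}. The general relation between Welschinger signs and orientations given by $\Pin$-structures goes back to Solomon \cite{Solomon}. What we add is that the resultant computation works for point-constrained curves of every degree, and that it can be applied locally at a nodal surface.

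\section{Preliminaries}\label{prelim}

\subsection{Anticanonical models}
A real del Pezzo surface of degree $d=3,2,1$ is a hypersurface of degree $D=3,4,6$ in the space $\P(r_0,\dots,r_3)=\P(1,1,1,1)$, $\P(1,1,1,2)$, $\P(1,1,2,3)$, respectively \cite[III.3.5]{Kollar}. Let $z_0,\dots,z_3$ be the coordinates of this space, $P$ its smooth locus, and $L=\OO_P(D)$.

Let $V$ be the affine space of real forms of degree $D$ in which $z_3^2$ has coefficient $1$ if $d\le2$, and $z_2^3$ has coefficient $1$ if $d=1$. After rescaling, every real del Pezzo surface of degree $d$ is $X_F=\{F=0\}$ for some $F\in V$. Each $X_F$ lies in $P$, and its anticanonical bundle is $\OO(1)$ because $\sum r_j=D+1$. We call $F$ and $X_F$ {\it nodal} if $X_F$ has at most ordinary double points; this includes the smooth surfaces.

\begin{lemma}\label{codim}
The forms that are not nodal lie in an algebraic subset of $V$ of codimension at least $2$.
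\end{lemma}

\begin{proof}
The coordinates of weight one have a common zero on $X_F$ only if $d=1$. It is then the point $(0,0,-1,1)$, where $\partial F/\partial z_3\ne0$. So it suffices to work in a chart such as $z_0=1$. There we may add to $F$ any polynomial of degree $\le2$ in $z_1,z_2,z_3$ (without the term $z_3^2$ if $d\le2$). Hence the vanishing of $F$, of its gradient and of its Hessian determinant at a given point imposes five independent conditions on $F\in V_\C$. The point depends on three parameters.
\end{proof}

\subsection{Basic $\Pin^-$-structures and holonomy}\label{pin}
We recall the definition from \cite[Section 2.1]{FK}. If $d=3$, let $\theta$ be one of the two $\Spin$-structures on the oriented manifold $P_\R=\Rp3$. If $d\le2$, then $P_\R$ is $\Rp2\times\R$ (with a point removed if $d=1$), and we let $\theta$ be one of its two $\Pin^-$-structures.

A field $\Pi$ of 2-planes tangent to $P_\R$, cooriented if $d\le2$, inherits a $\Pin^-$-structure from $\theta$. One uses $TP_\R=\Pi\oplus\det\Pi$ if $d=3$, and $TP_\R=\Pi\oplus\R$ if $d\le2$. This applies to the tangent planes of $X_\R$ for a smooth $X=X_F$; when $d\le2$ the degree $D$ is even, and we coorient $X_\R$ towards $F>0$. For $d=2$, both structures so obtained on $X_\R$ are called basic. For odd $d$, the basic one is that with $q(w_1^*)=1$, where $w_1^*$ is dual to $w_1(X_\R)$. These notions do not depend on the coordinates.

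A {\it ribbon} is an immersed loop in $P_\R$ with such a plane field along it, containing its velocity vector. The velocity reduces the structure group of the plane field to $\Pin^-(1)=\Z/4$, so a ribbon has a {\it holonomy} $h\in\Z/4$. It is constant in continuous families of ribbons and does not depend on the direction of the loop.

The quadratic function is expressed through the holonomy as follows (see \cite[Section 2.1]{DF}, and cf.\ \cite[Section 3]{KT}). If immersed loops $\gamma_1,\dots,\gamma_n$ in $X_\R$ have $c$ transversal double points in all, then
\begin{equation}\label{q}
q\big([\gamma_1]+\dots+[\gamma_n]\big)=\sum_j h(\gamma_j,TX_\R)+2(n+c).
\end{equation}
For $c=0$ this is the definition of $q$. The general case follows because the oriented smoothing of a crossing preserves the total holonomy and changes $n$ by one. In particular, the crossings disappear from the weight in (\ref{def}):
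\begin{equation}\label{weight}
i^{\,q(A_\R)-m^2}(-1)^{c_A}=i^{\,2-m^2}\, i^{\,h(A_\R,TX_\R)}.
\end{equation}

\begin{lemma}\label{twist}
If the planes of a ribbon are given one extra full turn about the loop, then $h$ changes by $2$.
\end{lemma}

\begin{proof}
A full turn in $SO(3)$ lifts to a path from $1$ to $-1$ in $\Spin(3)$. So the holonomy is multiplied by $-1\in\Pin^-(1)$, which is the element $2$ of $\Z/4$.
\end{proof}

The next lemma will allow us to work with a single $\theta$.

\begin{lemma}\label{theta}
If $d$ is odd, the same $\theta$ induces the basic structure on all smooth $X_F$. If $d=2$, the reflection $z_3\mapsto-z_3$ exchanges the two choices of $\theta$.
\end{lemma}

\begin{proof}
Let $d$ be odd and fix $\theta$. By Lemma \ref{codim} the nodal forms make up a connected set. So it suffices to show that $q(w_1^*)$ is the same for all smooth $X_F$ near a nodal $X_{F_0}$. By Bertini's theorem, a generic real section of $\OO(1)$ cuts $X_{F_0}$ transversally and away from the nodes. (For $d=1$, transversality at the base point follows from $\partial F_0/\partial z_3\ne0$.) Its real zeros on $X_F$ represent $w_1^*$ and form disjoint embedded ribbons that vary continuously with $F$. Now apply (\ref{q}).

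For $d=2$, the reflection fixes $\Rp2\times0$ and reverses its coorientation. This inverts the holonomy, since orthogonal vectors anticommute in $\Pin^-(3)$ (cf.\ \cite[Lemma 1.10]{KT}). The holonomy of a line in $\Rp2\times 0$ is odd, so it changes.
\end{proof}

\subsection{Rational curves in the ambient threefold}\label{ambient}
Let $\overline M$ be the compact moduli space of stable maps of genus $0$ and degree $m$ to $\P(r_0,\dots,r_3)$, with $m-1$ marked points \cite{FP}. Let $M\subset\overline M$ be the open set of maps $f:\P^1\to P$ that are birational onto their image. We write $\bu$ for the marked points and for their sum as a divisor, and put $\ev(f)=f(\bu)$.

Complex conjugation, followed by the exchange of labels in each imaginary pair, acts on $\overline M$ and on $P^{m-1}$. If $f\in M_\R$, its domain carries a real structure. This structure is the standard one, since the real line bundle $f^*\OO(1)(-\bu)$ has degree $1$.

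\begin{lemma}\label{M}
The space $M$ is smooth, the map $\ev:M\to P^{m-1}$ is a submersion, and the maps that are not immersions form a subvariety of codimension at least $2$. If $f\in M_\R$ is an immersion with normal bundle $\NN_f$, there are real isomorphisms
\begin{equation}\label{split}
\NN_f(-\bu)\cong\OO(a-1)\oplus\OO(b-1),\qquad f^*L(-\bu)\cong\OO(a+b-1),
\end{equation}
where $a,b\ge2$ and $a+b=m(D-1)+2$.
\end{lemma}

\begin{proof}
By the Euler sequence, $f^*TP$ is a quotient of $\bigoplus\OO(mr_j)$. Hence $H^1(f^*TP(-\Delta))=0$ for every divisor $\Delta$ of degree at most $m+1$. Taking $\Delta=0$ and $\Delta=\bu$ gives the first two claims. Taking $\Delta=2u$ shows that $df(u)=0$ imposes three independent conditions. Since $u$ has one parameter, the third claim follows.

A real vector bundle on $\P^1$ splits over $\R$ into line bundles. Those of $\NN_f(-\bu)$ have positive degree, since they are quotients of $\bigoplus\OO(mr_j-m+1)$. Finally,
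\[
\deg\NN_f(-\bu)=m(D+1)-2-2(m-1)=m(D-1),
\]
while $\deg f^*L(-\bu)=m(D-1)+1$.
\end{proof}

Consider the two real vector bundles over $M_\R$ with fibers
\[
\TT_f=\ker d_f\ev,\qquad \WW_f=H^0(f^*L(-\bu))_\R .
\]
At an immersion, $\TT_f=H^0(\NN_f(-\bu))_\R$. By (\ref{split}), both bundles have rank $\rho=m(D-1)+2$.

If $\bx\subset X_F$ is a real configuration, then $s_F(f)=f^*F$ is a section of $\WW$ over the $\rho$-dimensional manifold $\ev^{-1}(\bx)\subset M_\R$. Its zeros are the curves that lie on $X_F$. At a zero that is an immersion, its derivative $\TT_f\to\WW_f$ is induced by $dF:\NN_f\to f^*L$.

\subsection{Rational curves on the surface}
The following dimension count is standard. It is all we need to know about curves on a singular surface.

\begin{lemma}\label{finite}
Let $X=X_F$ be nodal. For all $\bx$ in a dense Zariski open subset of $X^{m-1}$, there are finitely many $f\in\overline M$ with image in $X$ and $\ev(f)=\bx$, and they all belong to $M$.
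\end{lemma}

\begin{proof}
We claim that no rational curve of degree $e\ge1$ passes through $e$ generic points of $X$. Let $\tilde X$ be the minimal resolution, whose anticanonical bundle is the pull-back of $\OO(1)$. If the claim fails, some family of maps $g:\P^1\to\tilde X$ of degree $e$ with $e$ marked points dominates $\tilde X^e$. By Sard's theorem, for some such $g$ the sections of the line bundle $(g^*T\tilde X/T\P^1)/\text{torsion}$ take arbitrary values at $e$ points. This is impossible, since its degree is at most $e-2$.

It follows that only finitely many rational curves of degree $e$ pass through $e-1$ generic points, for infinitely many would sweep out the surface.

Now let $f$ have $n$ non-contracted components, with images of degrees $e_1,\dots,e_n$. Then $\sum e_j\le m$, while the claim gives $m-1\le\sum(e_j-1)$. So $n=1$ and $e_1=m$, and this component is mapped birationally. If there were contracted components, one of them would be a leaf of the dual tree and would carry two marked points. But the points of $\bx$ are distinct.
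\end{proof}

Any real configuration of smooth points of $X$ can be approximated by real configurations to which the lemma applies, since the nearby ones are Zariski dense in $X^{m-1}$.

Finally, we state Welschinger's theorem \cite{Welsch}; for the algebraic setting see \cite[Proposition 4 and Lemma 9]{IKS}. It is usually formulated with solitary nodes in place of crossings. The two signs differ by the parity of the arithmetic genus, which depends only on the divisor class.

\begin{theorem}\label{W}
Fix a surface $X$ as in \textup{(\ref{def})}. For a generic real configuration $\bx$, the curves $A$ in \textup{(\ref{def})} are finite in number, immersed, and smooth at the points of $\bx$. The sum of $(-1)^{c_A}$ over those in a given divisor class is the same for all generic $\bx$ whose real points lie in a given component of $X_\R$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

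\subsection{Sign formula}
Fix $\theta$. Let $f\in M_\R$ be an immersion and $\phi:\NN_f\to f^*L$ a real surjective homomorphism. The kernel of $\phi$ along $\Rp1$ defines a ribbon, cooriented by $\phi>0$ if $d\le2$. Denote its holonomy by $h(f,\phi)$. On sections, $\phi$ induces a linear map $J(f,\phi):\TT_f\to\WW_f$.

\begin{proposition}\label{sign}
The maps $J(f,\phi)$ are invertible. If $\TT$ and $\WW$ are oriented over a connected open set $U\subset M_\R$, there is a constant $\varepsilon_U$ such that
\[
i^{\,h(f,\phi)}=\varepsilon_U\,\sgn\det J(f,\phi)
\]
for all immersions $f\in U$ and all real surjective $\phi$.
\end{proposition}

\begin{proof}
First fix $f$. In terms of (\ref{split}), a real homomorphism $\phi$ is a pair $(g_1,g_2)$ of real binary forms of degrees $b$ and $a$, and $J(f,\phi)$ is the map
\[
(s_1,s_2)\mapsto s_1g_1+s_2g_2,\qquad \deg s_1=a-1,\quad\deg s_2=b-1.
\]
In the monomial bases its matrix is Sylvester's, with determinant $\Res(g_1,g_2)$. This is non-zero exactly when $g_1,g_2$ have no common root, that is, when $\phi$ is surjective.

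Join two surjective $\phi$ by a generic path of real pairs $(g_1,g_2)$. The path crosses the hypersurface $\Res=0$ transversally at finitely many points. At each of them the forms have exactly one common root, which is simple for both and, being unique, is real. There a root of $g_1$ passes through a root of $g_2$, and the resultant changes sign.

At the same moment, in a real trivialization near the common root, the arc $u\mapsto(g_1(u),g_2(u))\in\R^2$ passes across the origin. So the covector $\phi$, and with it the plane of the ribbon, gains one full turn about the loop. By Lemma \ref{twist}, $i^{\,h}$ changes sign too. Between the crossings both $i^{\,h}$ and the sign of the resultant are constant. Hence
\[
\varepsilon(f)=i^{\,h(f,\phi)}\sgn\det J(f,\phi)
\]
does not depend on $\phi$.

Now let $f$ vary. The spaces $\Hom(\NN_f,f^*L)$ have constant dimension $\rho+2$, so they form a vector bundle over the set of immersions. A real surjective $\phi$ therefore extends continuously to nearby $f$, and $\varepsilon(f)$ is locally constant. The immersions form a connected subset of $U$, since by Lemma \ref{M} their complement has codimension at least $2$. So $\varepsilon(f)$ is constant.
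\end{proof}

\subsection{Wall-crossing}
We keep $\theta$ fixed and use the structures it induces in (\ref{def}).

\begin{proposition}\label{local}
Let $F_0$ be nodal, and let $\bx_0\subset X_{F_0}$ be a real configuration to which Lemma \ref{finite} applies. Then $N_{m,k}(X_F,\bx)$ has the same value at all pairs $(F,\bx)$ sufficiently close to $(F_0,\bx_0)$ at which it is defined.
\end{proposition}

\begin{proof}
By Lemma \ref{finite}, the real stable maps to $X_{F_0}$ through $\bx_0$ are finitely many points $f_1,\dots,f_n$ of $M_\R$. Since $\ev$ is a submersion, they have disjoint neighborhoods $B_j\times\Omega$ on which $\ev$ is the projection to $\Omega$. Here $B_j$ is a closed $\rho$-dimensional ball and $\Omega$ is an open ball around $\bx_0$ in $(P^{m-1})_\R$. Orient $B_j$ and trivialize $\WW$ over $B_j\times\Omega$. Let $U_j$ be the interior of $B_j\times\Omega$.

Let $(F,\bx)$ be close to $(F_0,\bx_0)$, with $\bx\subset X_F$. Since $\overline M$ is compact, all real stable maps to $X_F$ through $\bx$ lie in $\bigcup U_j$. The map $s_F:B_j\times\{\bx\}\to\R^\rho$ is uniformly close to $s_{F_0}:B_j\times\{\bx_0\}\to\R^\rho$, and the latter has no zeros on $\partial B_j$. So the two maps have the same Brouwer degree $\delta_j$ over $0$.

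Suppose now that $N_{m,k}(X_F,\bx)$ is defined, so that $X_F$ is smooth and $\bx$ is generic. By Theorem \ref{W}, the zeros of $s_F$ correspond bijectively to the curves $A$ in (\ref{def}), and they are immersions. At each zero $f$ the homomorphism $dF:\NN_f\to f^*L$ is surjective, its ribbon is $(A_\R,TX_\R)$, and the derivative of $s_F$ is $J(f,dF)$. By (\ref{weight}) and Proposition \ref{sign},
\[
i^{\,m^2-2}N_{m,k}(X_F,\bx)
=\sum_j\varepsilon_{U_j}\sum_{\substack{f\in B_j\times\{\bx\}\\ s_F(f)=0}}\sgn\det J(f,dF)
=\sum_j\varepsilon_{U_j}\delta_j .
\]
The right-hand side does not depend on $(F,\bx)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $p,p'\in X_\R$, let $N(X;p,p')$ be the value of (\ref{def}) when the first real point of $\bx$ lies in the component of $p$, and the other real points lie in that of $p'$. If all real points are in one component, this is well defined by Theorem \ref{W}, since $q(A_\R)$ depends only on the divisor class of $A$. Otherwise it is $0$, since the loop $A_\R$ cannot meet two components. We show that $N(X;p,p')$ is the same for any two triples $(X;p,p')$ and any basic structures on them.

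First we give the two surfaces common points. On each, move $p,p'$ within their components so that the ratios $z_0:z_1$ at these points are defined and distinct. Make a linear change of $z_0,z_1$, followed by substitutions $z_j\mapsto z_j-c_jz_0^{r_j}-c'_jz_1^{r_j}$ for $j=2,3$, to get $p=(1,0,0,0)$ and $p'=(0,1,0,0)$. These changes preserve $V$. By Lemma \ref{theta} we may assume that both basic structures are induced by the same $\theta$. For $d=2$ this may require reflecting one surface, which does not move $p$ and $p'$.

Let $F_0,F_1\in V$ be the two equations. By Proposition \ref{local}, small perturbations of them do not change the numbers to be compared. Perturb $F_1$ so that the surfaces meet transversally at $p$ and $p'$. Real points of transversal intersection survive further small perturbations. So by Lemma \ref{codim}, after moving $p,p'$ slightly, we may also assume that all the surfaces
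\[
X_t=\{(1-t)F_0+tF_1=0\},\qquad 0\le t\le1,
\]
are nodal. Each of them contains $p$ and $p'$ as smooth real points, and $N(X_t;p,p')$ is defined for all but finitely many $t$.

Given $t_0\in[0,1]$, choose a real configuration of smooth points of $X_{t_0}$ to which Lemma \ref{finite} applies, with its first real point near $p$ and its other real points near $p'$. For $t$ near $t_0$ there are generic real configurations on $X_t$ close to it. By Proposition \ref{local}, $N(X_t;p,p')$ takes only one value in a neighborhood of $t_0$. As $t_0$ is arbitrary, $N(X_0;p,p')=N(X_1;p,p')$.

Denote the common value of all $N(X;p,p')$ by $N$, and let $\bx\subset X$ be any generic real configuration. If its real points lie in one component of $X_\R$, or if $k=0$, then $N_{m,k}(X,\bx)=N(X;p,p)=N$ for a suitable $p$. Otherwise $k\ge2$ and $N_{m,k}(X,\bx)=0$. In that case we take $p,p'$ in different components and get $N=N(X;p,p')=0$ as well. \qed

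\section{Concluding remarks}\label{remarks}

\subsection{Curves through a node}
The curves $f_j$ in Proposition \ref{local} may pass through the nodes of $X_{F_0}$ many times, and need not be immersed. A surgery formula has to determine how many real curves each of them produces on each side of the wall, in which classes, and with which signs. Here they are smooth points of $M$ like any others, and the degrees $\delta_j$ are never computed.

\subsection{The other results of Finashin and Kharlamov}
Surfaces with disconnected real locus exist for each $d\le3$, so the last paragraph of the proof also gives $N_{m,k}=0$ for $k\ge2$, which is \cite[Corollary 1.2.2]{FK}. The class-by-class push-forward formula of \cite{FK}, the relation with Gromov--Witten invariants, and the recursions are separate statements, and we do not reprove them.

\end{document}
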